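\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\begin{center}
{\bf\Large Free products and the mod-$p$ cohomology of $\Out(F_{2(p-1)})$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Glover and Henn described the mod-$p$ cohomology of $\Out(F_{2(p-1)})$ above the
virtual cohomological dimension. For $p=3$ they enumerated the cells of the
singular locus of outer space, and for $p>3$ they used equivariant Nielsen
transformations. We give one short proof for all odd primes which needs neither.
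The preimage in $\Aut(F_{2(p-1)})$ of a subgroup of order $p$ is a free product
of at most three factors, and this decomposition controls both the conjugacy
class of the subgroup and its normalizer.
\end{abstract}

\section{Introduction. Earlier work and statements.}

Let $p$ be an odd prime, $n=2(p-1)$ and $G=\Out(F_n)$. All cohomology is taken
with coefficients in $\FF_p$. The rank $n$ is the first in which
$\Z/p\times\Z/p$ occurs as a group of outer automorphisms of a free group.
Farrell cohomology in smaller ranks is the subject of \cite{GMV,GM}. In rank $n$,
Jensen \cite{J} treated $\Aut(F_n)$, and Glover and Henn \cite{GH} described
$H^i(G)$ for $i>2n-3$. Their description consists of two theorems, one for $p=3$
and one for $p>3$, proved by different methods. The purpose of this paper is to
obtain both from a single, simpler argument.

The statements involve some finite subgroups of $G$. A marking of a graph
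$\Gamma$ of rank $n$, that is, a homotopy equivalence from the $n$-petalled rose
$R_n$ to $\Gamma$, allows us to regard $\Aut(\Gamma)$ as a subgroup of $G$. Write
$\Theta$ for the graph with two vertices joined by $p$ edges. We mark the
following graphs once and for all.

\begin{itemize}
\item The rose $R_n$. Its automorphism group $G_R=\Z/2\wr\Sigma_n$ contains a
group $E_R\cong\Z/p$ which rotates $p$ of the petals.

\item For $0\le s\le t$ with $s+t=p-1$, the graph $\Theta^{s,t}$ made of
$\Theta$, $s$ loops at one vertex and $t$ loops at the other. Its automorphism
group $G_{s,t}$ contains a group $E_{s,t}\cong\Z/p$ which rotates the edges of
$\Theta$.

\item The complete bipartite graph $K_{p,3}$. Its automorphism group $G_K$ is
$\Sigma_p\times\Sigma_3$ if $p>3$ and $\Sigma_3\wr\Z/2$ if $p=3$.

\item The wedge $\Theta\vee\Theta$, with automorphism group
$G_2=\Sigma_p\wr\Z/2$. We obtain it, together with its marking, by collapsing a
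star $K_{p,1}$ in $K_{p,3}$.
\end{itemize}

The stabilizer $H=\Sigma_p\times\Z/2$ of this star lies in both $G_K$ and $G_2$,
and its factor $\Sigma_p$ is diagonal in $G_2$. Let $\Delta=\Z/p\le H$, and let
$E_2=\Z/p\times\Z/p\le G_2$ be the Sylow subgroup with diagonal $\Delta$.
Collapsing an edge of the second copy of $\Theta$ turns $\Theta\vee\Theta$ into
$\Theta^{0,p-1}$, so we may take $E_{0,p-1}$ to be the first factor of $E_2$.

\begin{theorem}[Glover--Henn]\label{three}
For $p=3$, the homomorphism $G_R*G_{1,1}*(G_2*_HG_K)\to\Out(F_4)$ given by the
inclusions induces isomorphisms
\[
H^i(\Out(F_4))\cong H^i(G_R)\times H^i(G_{1,1})\times H^i(G_2*_HG_K),
\qquad i>5 .
\]
\end{theorem}

\begin{corollary}[Glover--Henn]\label{ring}
Let $p=3$ and $Q=\FF_3[z_4]\otimes\Lambda(w_3)$, where subscripts are degrees.
Above degree $5$ the algebra $H^*(\Out(F_4))$ agrees with
\[
Q\times Q\times\Big(Q\otimes
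\frac{\FF_3[x_8,y_8]\otimes\Lambda(u_7,v_7)}
{(x_8y_8,\;x_8v_7,\;u_7y_8,\;u_7v_7)}\Big).
\]
The last factor is free over $Q[x_8+y_8]$ with basis $1,u_7,v_7,y_8$.
\end{corollary}

For larger primes the answer is expressed through normalizers. Two more subgroups
are needed to include $p=3$ in their discussion: the Sylow subgroup
$E_K=\Z/3\times\Z/3$ of $G_K$, which has $\Delta$ as one factor, and its diagonal
$E_f$, which acts freely on $K_{3,3}$. We write $N_R$, $N_{s,t}$, $N_2$,
$N_\Delta$, $N_f$ for the normalizers in $G$ of $E_R$, $E_{s,t}$, $E_2$,
$\Delta$, $E_f$, and we put
\[
M=N_{\Sigma_p}(\Z/p)=\Z/p\rtimes(\Z/p)^\times .
\]
For $p>3$ the next statement is Proposition~1.3 of \cite{GH}. By a fundamental
domain we mean a subcomplex which maps isomorphically onto the quotient.

\begin{proposition}\label{structure}
Let $p$ be any odd prime.

a) The realization of the poset of non-trivial elementary abelian $p$-subgroups
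of $G$ is a graph. A fundamental domain for $G$ consists of the isolated vertices
$E_R$ and $E_{s,t}$, $s\ge1$, and of the path
\[
E_{0,p-1}<E_2>\Delta\quad(p>3),\qquad\quad
E_{0,2}<E_2>\Delta<E_K>E_f\quad(p=3).
\]

b) We have
\begin{align*}
N_R&\cong M\times\big((F_{p-2}\rtimes\Aut(F_{p-2}))\rtimes\Z/2\big),\\
N_{s,t}&\cong
\begin{cases}
M\times\Aut(F_s)\times\Aut(F_t)&\text{if }s<t,\\
M\times(\Aut(F_s)\wr\Z/2)&\text{if }s=t,
\end{cases}\\
N_\Delta&\cong(N_\Delta\cap N_2)*_{M\times\Z/2}(M\times\Sigma_3),\\
N_2&= M\wr\Z/2,\qquad\text{and}\qquad N_G(E_K)=G_K\ \text{ if }p=3.
\end{align*}

c) Inside $N_2$ we have $N_{0,p-1}\cap N_2=M\times M$ and
$N_\Delta\cap N_2=E_2\rtimes((\Z/p)^\times\times\Z/2)$.
\end{proposition}

\begin{theorem}[Glover--Henn]\label{large}
Let $p>3$ and $\Pi=N_{0,p-1}*_{N_{0,p-1}\cap N_2}N_2$.

a) The inclusions of the normalizers into $G$ induce isomorphisms
\[
H^i(G)\cong H^i(N_R)\times\prod_{s=1}^{(p-1)/2}H^i(N_{s,p-1-s})\times H^i(\Pi),
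\qquad i>2n-3 .
\]

b) Restriction $H^*(\Pi)\to H^*(N_2)$ is onto. Its kernel is isomorphic to the
ideal $H^*(M)\otimes K_{p-1}$ of $H^*(N_{0,p-1})$, where
$K_{p-1}=\ker\big(H^*(\Aut(F_{p-1}))\to H^*(\Sigma_p)\big)$ and $\Sigma_p$ acts
on $F_{p-1}=\pi_1(\Theta)$ by permuting the edges.
\end{theorem}

In \cite{GH}, Theorem~\ref{three} comes from a list of all $57$ orbits of cells
in the $3$-singular locus of the spine of outer space, which involves $17$
graphs. Theorem~\ref{large} rests there on Krsti\'c's theory of equivariant
Nielsen transformations \cite{K} and on the computation in \cite{GMV}. We use
none of these. Instead we replace a subgroup of order $p$ by its preimage in
$\Aut(F_n)$, which is a free product. One linear equation then lists the
conjugacy classes. The normalizers $N_R$ and $N_{s,t}$ follow from the normal
form in a free product of two groups, and the same calculation supplies what we
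need about $\Aut(F_{p-1})$. The prime $3$ contributes just one further class of
order $p$, which is handled by letting $GL_2(\Z)$ act on four points.

Several ingredients are borrowed. Applying Brown's theorem in this rank is the
strategy of \cite{J,GH}. Glover and Henn remark, without giving details, that it
also works for $p=3$, although a partial analysis of outer space seemed necessary
to them. The tree in Section~\ref{delta} and the closing argument in
Section~\ref{end-large} are theirs; we shorten the description of the tree by
passing to quotient graphs. The free product decomposition is due to Dyer and
Scott \cite{DS}. The link between finite subgroups of $\Out(F_n)$ and
automorphisms of virtually free groups is classical \cite{Mc,KV}, and
Lemma~\ref{words} is an easy case of the work of Fouxe-Rabinovitch \cite{FR}. Our
treatment of $N_f$ follows the method by which Andrew and Patchkoria \cite{AP}
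study the centralizer of the analogous element of $\Out(F_{p+1})$. We prove all
these steps below. Apart from Bass--Serre theory \cite{S} and elementary group
cohomology, we quote only the general facts in Section~2.

Section~3 classifies the subgroups of order $p$ and Section~4 computes their
normalizers. In Section~5 we deduce the four statements above.

\section{The spine of outer space and Brown's theorem}

\subsection{The spine}\label{spine}

Let $r\ge2$. The spine $X_r$ is the realization of the poset of marked connected
graphs of rank $r$ with no separating edges and with all valences at least $3$.
The elements below $\Gamma$ correspond bijectively, by collapsing, to the forests
in $\Gamma$. The group $\Out(F_r)$ acts by changing the marking. It is transitive
on the markings of a given graph, and the stabilizer of a marked graph $\Gamma$
is $\Aut(\Gamma)$ \cite{CV,SV}. The fixed set of every finite subgroup is
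non-empty \cite{Cu,Z} and contractible \cite{KV}.

We have $\operatorname{vcd}\Out(F_r)=2r-3$ \cite{CV}, and hence
$\operatorname{vcd}\Aut(F_r)\le2r-2$. In rank two there is the classical
decomposition \cite{DD}
\begin{equation}\label{gl2}
\Out(F_2)=GL_2(\Z)=D_8*_{D_4}D_{12},
\end{equation}
in which subscripts are orders. Here $D_4$ is generated by $-1$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $D_8$ and
$D_{12}$ arise from it by adjoining
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ respectively.

\subsection{Cohomological tools}

Let $\pi$ be a group with $\operatorname{vcd}\pi\le d$, where $1\le d<\infty$,
and let $\cA$ be the realization of its poset of non-trivial elementary abelian
$p$-subgroups. Brown's theorem \cite[X.7]{B} says that the map
$\widehat H^*(\pi)\to\widehat H^*_\pi(\cA)$ in Farrell cohomology is an
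isomorphism. We use it in the following form.

\begin{lemma}\label{brown}
Suppose that $\cA$ is a graph with finite edge stabilizers, and that a finite
forest is a fundamental domain for $\pi$. For each component $c$ of this forest
let $\pi_c$ be the iterated amalgam of the stabilizers along $c$. Then the
homomorphisms $\pi_c\to\pi$ induce isomorphisms $H^i(\pi)\cong\prod_cH^i(\pi_c)$
for $i>d$.
\end{lemma}

\begin{proof}
The Borel construction of $\cA$ is $\coprod_cB\pi_c$. For every subgroup of $\pi$
the map $H^i\to\widehat H^i$ is bijective if $i>d$ and onto if $i=d$, and for a
finite group it is bijective if $i>0$ \cite[X.3]{B}. The five lemma, applied to
the Mayer--Vietoris sequences of the action on $\cA$, gives
$H^i_\pi(\cA)\cong\widehat H^i_\pi(\cA)$ for $i>d$. Now use Brown's theorem.
\end{proof}

Two more standard facts will be used. The first comes from the Mayer--Vietoris
sequence and the second from stable elements \cite[III.10]{B}.

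\begin{itemize}
\item[(A)] If $H^*(B)\to H^*(C)$ is onto, then $H^*(A*_CB)$ is the fibre product
of $H^*(A)$ and $H^*(B)$ over $H^*(C)$. If it is bijective, then restriction
$H^*(A*_CB)\to H^*(A)$ is bijective too.

\item[(B)] Let $p=3$. If a Sylow $3$-subgroup $P$ of a finite group has order $3$
and is inverted by some element, then restriction identifies the cohomology of
the group with $H^*(P)^{\{\pm1\}}\cong Q$.
\end{itemize}

\section{Subgroups of order $p$ in $\Out(F_r)$}

\subsection{The preimage in $\Aut(F_r)$}

Let $F=F_r$ with $r\ge2$, viewed as the group of inner automorphisms in
$\Aut(F)$. Let $P\le\Out(F)$ have order $p$ and let $L\le\Aut(F)$ be its
preimage, so that $L/F=P$.

Suppose that $P'$ is another such subgroup, with preimage $L'$, and that
$\varphi:L\to L'$ is an isomorphism with $\varphi(F)=F$. Put $\alpha=\varphi|_F$.
For $g\in L$ the elements $\varphi(g)$ and $\alpha g\alpha^{-1}$ act in the same
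way on $F$, so they are equal. Hence $P$ and $P'$ are conjugate if and only if
the pairs $(L,F)$ and $(L',F)$ are isomorphic. Likewise the normalizer of $L$ in
$\Aut(F)$ is the group $\Aut(L,F)$ of automorphisms of $L$ preserving $F$, and
\begin{equation}\label{norm}
N_{\Out(F)}(P)=\Aut(L,F)/F .
\end{equation}

Choose any vertex $\Gamma$ of $X_r$ fixed by $P$. No edge of $\Gamma$ is
inverted, because $p$ is odd. Let $r_1,\dots,r_k$ be the ranks of the components
of the fixed subgraph $\Gamma^P$. We call this unordered list the \emph{type} of
$P$. Let $\Gamma'$ be obtained by collapsing each of these components to a point,
and let $m$ be the rank of $\Gamma'/P$.

\begin{proposition}\label{type}
a) There are representatives $C_1,\dots,C_k$ of the conjugacy classes of
subgroups of order $p$ in $L$ such that
\[
L=A_1*\dots*A_k*F_m,\qquad A_i=N_L(C_i)=C_i\times(A_i\cap F),\qquad
A_i\cap F\cong F_{r_i}.
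\]
In particular, automorphisms of $L$ permute the conjugacy classes of the $A_i$.

b) We have $(k,m)\ne(1,0)$ and
\begin{equation}\label{rank}
r=r_1+\dots+r_k+(p-1)(k-1)+pm .
\end{equation}

c) The type does not depend on $\Gamma$, and two subgroups of order $p$ are
conjugate if and only if they have the same type.
\end{proposition}

\begin{proof}
a) The group $L$ acts on the universal cover $T$ of $\Gamma$ as the group of all
lifts of elements of $P$. Since $F$ acts freely, stabilizers have order $1$ or
$p$. So the preimage of $\Gamma^P$ is the disjoint union of the non-empty
subtrees $T^C$, where $C$ runs over the subgroups of order $p$ in $L$. The
stabilizer of $T^C$ is $N_L(C)$. It is the direct product of its normal subgroups
$C$ and $U=N_L(C)\cap F$, and $T^C/U$ is a component of $\Gamma^P$. As $L=FC$,
the components correspond bijectively to the conjugacy classes of the groups $C$.
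Collapsing each $T^C$ to a point gives an $L$-tree with trivial edge stabilizers
and quotient $\Gamma'/P$, and Bass--Serre theory gives the decomposition.

b) If $(k,m)=(1,0)$, then $C_1\le\Aut(F)$ would centralize $F$, which is absurd.
The group $P$ acts freely on $\Gamma'$ away from $k$ points. So the Euler
characteristic $1-r+\sum r_i$ of $\Gamma'$ equals $p(1-m)-(p-1)k$, which is
\eqref{rank}.

c) By a) the type is an invariant of $L$, and by b) it determines $m$. Conversely,
let $\chi:L\to\Z/p$ have kernel $F$. If $k\ge1$, choose generators $a_i$ of the
$C_i$ with $\chi(a_i)=1$, and multiply the basis elements of $F_m$ by powers of
$a_1$ to move them into $F$. This describes $(L,\chi)$ in terms of the type
alone. If $k=0$, then $L$ is free and $F$ corresponds to a hyperplane in
$H_1(L;\FF_p)=\FF_p^m$, and $GL_m(\Z)$ is transitive on hyperplanes.
\end{proof}

From now on generators of $L$ are normalized as in the proof of c).

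\subsection{The ranks $r\le p-1$ and $r=2(p-1)$}

Equation \eqref{rank} gives $r=p(m-1)+1\ge p+1$ if $k=0$, it gives $r\ge p$ if
$k=1$, and it gives $r\ge p-1$ if $k\ge2$. For $r=2(p-1)$ it reads
$\sum r_i+pm=(3-k)(p-1)$, so that $k\le 3$ and $m$ is determined by $k$. The
types of the subgroups in the introduction are visible from their fixed
subgraphs. This proves the following.

\begin{proposition}\label{classes}
a) For $r<p-1$ the groups $\Out(F_r)$ and $\Aut(F_r)$ have no $p$-torsion. In
$\Out(F_{p-1})$ every subgroup of order $p$ has type $(0,0)$.

b) The conjugacy classes of subgroups of order $p$ in $G$ are the following.
\[
\begin{array}{l|l|l}
\text{representative}&\text{type}&L\\ \hline
E_R&(p-2)&(\Z/p\times F_{p-2})*\Z\\
E_{s,t}&(s,t)&(\Z/p\times F_s)*(\Z/p\times F_t)\\
\Delta&(0,0,0)&\Z/p*\Z/p*\Z/p\\
E_f\ \ (p=3\text{ only})&\text{empty}&F_2
\end{array}
\]
\end{proposition}

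\section{Normalizers of the subgroups of order $p$}

For the first two lines of the table we need only the following lemma.

\begin{lemma}\label{words}
Let $A$ and $B$ be non-trivial groups and let $\varphi$ be an automorphism of
$A*B$ with $\varphi(A)=A$.

a) If $\varphi(B)$ is conjugate to $B$, then $\varphi(B)=uBu^{-1}$ with $u\in A$.

b) If $B=\gen x$ is infinite cyclic, then $\varphi(x)=ux^{\pm1}v$ with
$u,v\in A$.
\end{lemma}

\begin{proof}
Call an element a $B$-word if its reduced form begins and ends with a letter from
$B$. Suppose that a subgroup $B'$ generates $A*B$ together with $A$, and that all
its non-trivial elements are $B$-words. No cancellation occurs in an alternating
product of non-trivial elements of $A$ and $B'$. Such a product therefore lies in
$B$ only if it consists of a single factor from $B'$. Hence $B\le B'$.

a) Write $\varphi(B)=ugBg^{-1}u^{-1}$, where $u\in A$ and the reduced word $g$ is
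either empty or begins in $B$ and ends in $A$. The observation gives
$B\le gBg^{-1}$, so $g$ is empty.

b) Write $\varphi(x)=uwv$ with $u,v\in A$ and $w$ a $B$-word. Non-trivial powers
of a $B$-word are $B$-words. Indeed, this is clear unless the word has the form
$bw'b^{-1}$ with $w'$ an $A$-word, and then it follows by induction on the length
with $A$ and $B$ exchanged. So the observation gives $x=w^j$ for some $j$, and
the exponent sum in $x$ shows that $j=\pm1$.
\end{proof}

We also recall that a non-trivial free factor is its own normalizer.

\subsection{$\Gamma=\Theta^{s,t}$}\label{theta}

In this subsection $s,t\ge0$ are arbitrary and $F$ has rank $p-1+s+t$. We have
$L=A*B$ with $A=\gen a\times U$ and $B=\gen b\times V$, where $U\cong F_s$ and
$V\cong F_t$ lie in $F$ and $\chi(a)=\chi(b)=1$.

Let $S\le\Aut(L,F)$ be the stabilizer of the pair $\{A,B\}$. An element of $S$
preserving $A$ and $B$ is given by arbitrary automorphisms of $U$ and $V$ and by
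$a\mapsto a^j$, $b\mapsto b^j$; the two exponents agree because $ab^{-1}\in F$.
The factors can be exchanged only if $s=t$, and then $S$ contains an involution
$\tau$ exchanging $a$ with $b$ and $U$ with $V$. Thus
\[
S=(\Z/p)^\times\times S_0,\qquad
S_0=\begin{cases}\Aut(F_s)\times\Aut(F_t)&\text{if }s\ne t,\\
\Aut(F_s)\wr\Z/2&\text{if }s=t.\end{cases}
\]
By Proposition~\ref{type}a) and Lemma~\ref{words}a), every element of
$\Aut(L,F)$ lies in $S$ up to an inner automorphism of $L$. Also
$L\cap S=N_L(A)\cap N_L(B)=1$. So $\Aut(L,F)=L\rtimes S$, and \eqref{norm} gives
\begin{equation}\label{Nst}
N_{\Out(F)}(P)=P\rtimes S=M\times S_0 .
\end{equation}
This is the formula for $N_{s,t}$. The case $s=t=0$ has a further consequence.

\begin{proposition}\label{aut}
a) The subgroups of order $p$ in $\Aut(F_{p-1})$ are all conjugate to
$\Z/p\le\Sigma_p$, and the normalizer of this subgroup is $M$.

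b) Restriction $H^*(\Aut(F_{p-1}))\to H^*(M)$ is onto with kernel $K_{p-1}$. For
$p=3$ it is bijective.
\end{proposition}

\begin{proof}
a) By Propositions~\ref{type}c) and \ref{classes}a), a subgroup of order $p$ can
be conjugated into $L=\gen a*\gen b$, hence onto $\gen a$ or $\gen b$, and $\tau$
exchanges these two. The normalizer of $\gen a$ normalizes $L=F\gen a$. So it is
the stabilizer of $\gen a$ in $L\rtimes((\Z/p)^\times\times\gen\tau)$, which is
$\gen a\rtimes(\Z/p)^\times$.

b) By a), the poset $\cA$ of $\Aut(F_{p-1})$ is a single orbit of points with
stabilizer $M$. By Lemma~\ref{brown}, restriction to $M$ is bijective in degrees
$i>2p-4$. It is onto in the other degrees because
$H^i(M)=H^i(\Z/p)^{(\Z/p)^\times}$ vanishes for $0<i<2p-3$. The kernel is
$K_{p-1}$, as $M$ has index prime to $p$ in $\Sigma_p$.

Let $p=3$. The central element $-1\in GL_2(\Z)$ acts as $-1$ on $H^1(F_2)$, so
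$H^*(GL_2(\Z);H^1(F_2))=0$. The Hochschild--Serre spectral sequence,
\eqref{gl2}, (A) and (B) give
$H^*(\Aut(F_2))\cong H^*(GL_2(\Z))\cong H^*(D_{12})\cong Q$. Since
$H^*(M)\cong Q$ as well, the surjection is bijective.
\end{proof}

\subsection{$\Gamma=R_n$}\label{rose}

Now $L=A*\gen x$ with $A=\gen a\times U$, where $x$ and $U\cong F_{p-2}$ lie in
$F$. Let $S$ be the stabilizer of $A$ in $\Aut(L,F)$. Any automorphism of $L$
takes $A$ to a conjugate, and the conjugating element can be chosen in $F$
because $L=FA$. Hence $N_R=S/(S\cap F)$, and $S\cap F$ consists of the
conjugations by elements of $A\cap F=U$.

By Lemma~\ref{words}b) and the condition that the image of $x$ lies in $F$, the
elements of $S$ are exactly the maps
\[
a\mapsto a^j,\qquad y\mapsto\alpha(y)\ \ (y\in U),\qquad
x\mapsto a^iux^{\varepsilon}va^{-i},
\]
with uniquely determined $i\in\Z/p$, $j\in(\Z/p)^\times$, $\alpha\in\Aut(U)$,
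$u,v\in U$ and $\varepsilon=\pm1$. Since $a$ commutes with $U$, the parameters
$(i,j)$ split off a direct factor $M$. In the other factor, an element with
$\varepsilon=1$ has a unique representative with $u=1$ modulo conjugations by
$U$. These representatives form the group $U\rtimes\Aut(U)$. The involution
$x\mapsto x^{-1}$ accounts for $\varepsilon$, and so
\begin{equation}\label{NR}
N_R\cong M\times\big((U\rtimes\Aut(U))\rtimes\Z/2\big).
\end{equation}

\subsection{$\Gamma=\Theta\vee\Theta$}\label{delta}

The group $N_\Delta$ acts on the fixed set $X_n^\Delta$. Let $\Gamma$ be any
vertex of this set. As $\Delta$ has type $(0,0,0)$ and $m=0$, the subgraph
$\Gamma^\Delta$ consists of three trees and $\Gamma/\Delta$ is a tree. A fixed
edge would separate $\Gamma$, because its image separates $\Gamma/\Delta$. So
$\Gamma^\Delta$ consists of three vertices, and $\Gamma$ is the union of $p$
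copies of the tree $\Gamma/\Delta$ glued at these three vertices. All other
vertices of this tree have valence at least $3$. It is therefore a path with two
edges or a tripod, and $\Gamma$ is $\Theta\vee\Theta$ or $K_{p,3}$ accordingly.

It follows that $X_n^\Delta$ has dimension one. Being contractible, it is a tree.
Each of its edges is the collapse of the star lying over one leg of a tripod. For
any two edges there is thus a $\Delta$-equivariant isomorphism between the two
copies of $K_{p,3}$ which matches the stars. Through the markings it defines an
element of $G$ which centralizes $\Delta$ and carries one edge to the other. So
the edge chosen in the introduction is a fundamental domain for $N_\Delta$, and
\begin{equation}\label{NDelta}
N_\Delta=(N_\Delta\cap G_2)*_{N_\Delta\cap H}(N_\Delta\cap G_K).
\end{equation}
The three groups on the right are the normalizers of $\Delta$ in $G_2$, $H$ and
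$G_K$, namely $E_2\rtimes((\Z/p)^\times\times\Z/2)$, $M\times\Z/2$ and
$M\times\Sigma_3$.

\subsection{$\Gamma=K_{3,3}$}

\begin{proposition}\label{free}
Let $p=3$. Every finite subgroup of $N_f$ of order divisible by $9$ is conjugate
into $N_f\cap G_K$, and restriction $H^*(N_f)\to H^*(N_f\cap G_K)$ is bijective.
\end{proposition}

\begin{proof}
Here $L=F_2$. By \eqref{norm}, $N_f/E_f=\Aut(L,F)/L$ is the stabilizer in
$GL_2(\Z)$ of one of the four lines in $\FF_3^2$. Let $N_f$ act on the tree of
the amalgam \eqref{gl2}. The orbits on the four lines have sizes $2,2$ for $D_8$,
sizes $1,3$ for $D_{12}$, and sizes $2,1,1$ for $D_4$. So the quotient graph has
four vertices and three edges, and is a tree.

One vertex group has order $3\cdot12=36$. All other vertex and edge groups are
extensions of a $2$-group by the normal subgroup $E_f$. Each contains a lift of
$-1$, which inverts $E_f=L/F$. By (B) and (A) we may delete the other three
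vertices, one leaf at a time, without changing the cohomology.

A finite subgroup of $N_f$ fixes a vertex, so it is conjugate into the vertex
group of order $36$ if $9$ divides its order. Finally $N_f\cap G_K$, the
normalizer of the diagonal $\Z/3$ in $\Sigma_3\wr\Z/2$, has order $36$ and is
therefore conjugate to this vertex group.
\end{proof}

\section{The poset of elementary abelian $p$-subgroups and its equivariant
cohomology}

\subsection{The fundamental domain and the proof of
Proposition~\ref{structure}}

Let $E\le G$ be elementary abelian of rank at least two. After conjugation it
contains a group $P$ from Proposition~\ref{classes}b), and then $E\le N_G(P)$.

\begin{itemize}
\item If $P=E_R$, or $P=E_{s,t}$ with $s\ge1$, then $N_G(P)/P$ has no $p$-torsion
by \eqref{Nst}, \eqref{NR} and Proposition~\ref{classes}a). So this case does not
occur.

\item If $P=E_{0,p-1}$, then $E=P\times C$ with $C\le\Aut(F_{p-1})$, by
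\eqref{Nst}. By Proposition~\ref{aut}a) all such groups $E$ are conjugate, and
$E_2$ is one of them.

\item If $P=\Delta$ or $P=E_f$, then $E$ is conjugate into $G_2$ or $G_K$, by
\eqref{NDelta} and Proposition~\ref{free}.
\end{itemize}

Thus $E$ is conjugate to $E_2$, or $p=3$ and $E$ is conjugate to $E_K$. The group
$M\wr\Z/2\le G_2$ has two orbits on the subgroups of order $p$ in $E_2$,
represented by $E_{0,p-1}$ and $\Delta$. For $p=3$ the group $G_K$ has two orbits
on those in $E_K$, represented by $\Delta$ and $E_f$. Since $E_{0,p-1}$, $\Delta$
and $E_f$ are pairwise non-conjugate, $E_2$ is not conjugate to $E_K$, and no two
edges of the stated path lie in the same orbit. This proves a).

If $E$ is $E_2$ or $E_K$, then $X_n^E$ is a subtree of $X_n^\Delta$. It contains
no edge, as $p^2$ does not divide $|H|$. So it is a single vertex, and $N_G(E)$
fixes this vertex. Hence $N_2=N_{G_2}(E_2)=M\wr\Z/2$ and $N_G(E_K)=G_K$. Taking
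the normalizers of the first factor and of the diagonal of $E_2$ in $M\wr\Z/2$
gives c), and shows that $N_\Delta\cap N_2=N_\Delta\cap G_2$. The rest of b) is
\eqref{Nst}, \eqref{NR} and \eqref{NDelta}. \qed

\medskip
All edge stabilizers are finite, so Lemma~\ref{brown} applies. For every odd
prime we obtain
\begin{equation}\label{main}
H^i(G)\cong H^i(N_R)\times\prod_{s=1}^{(p-1)/2}H^i(N_{s,p-1-s})\times
H^i(\Omega),\qquad i>2n-3,
\end{equation}
where $\Omega$ is the amalgam of the normalizers along the path in
Proposition~\ref{structure}a). It remains to remove redundant ends from $\Omega$.

\subsection{The case $p>3$ and the proof of Theorem~\ref{large}}
\label{end-large}

The formula for $N_\Delta$ gives
\[
\Omega=\Pi*_{N_\Delta\cap N_2}N_\Delta=\Pi*_{M\times\Z/2}(M\times\Sigma_3).
\]
Since $p>3$, both $M\times\Sigma_3$ and $M\times\Z/2$ have the cohomology of $M$.
So $H^*(\Omega)\cong H^*(\Pi)$ by (A), and \eqref{main} becomes part a).

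By Proposition~\ref{aut}b) and the K\"unneth formula, restriction from
$N_{0,p-1}=M\times\Aut(F_{p-1})$ to $N_{0,p-1}\cap N_2=M\times M$ is onto with
kernel $H^*(M)\otimes K_{p-1}$. The fibre product in (A) therefore maps onto
$H^*(N_2)$ with the same kernel. This is part b). \qed

\subsection{The case $p=3$ and the proof of Theorem~\ref{three}}

Now $M=\Sigma_3$, $N_2=G_2$ and $H\le N_\Delta$. By \eqref{NDelta} the three
middle vertices of the path contribute
\[
G_2*_{N_\Delta\cap G_2}N_\Delta*_{N_\Delta\cap G_K}G_K=G_2*_HG_K,
\]
and hence
\[
\Omega=N_{0,2}*_{M\times M}(G_2*_HG_K)*_{N_f\cap G_K}N_f .
\]
By Propositions~\ref{aut}b) and \ref{free}, fact (A) removes both outer terms. So
$H^*(\Omega)\cong H^*(G_2*_HG_K)$.

The group $N_{1,1}=\Sigma_3\times D_8$ contains $G_{1,1}$ and has the same order,
so the two coincide. The second factor of $N_R$ in \eqref{NR} contains
$\Z\rtimes\Z/2\cong\Z/2*\Z/2$ with index two, so it is $\FF_3$-acyclic. Thus
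restriction to $E_R$ identifies $H^*(N_R)$ with $H^*(E_R)^{\{\pm1\}}$. By (B) it
does the same for $H^*(G_R)$. We may therefore replace restriction to $N_R$ by
restriction to $G_R$ in \eqref{main}, and the theorem follows. \qed

\subsection{The proof of Corollary~\ref{ring}}

By (B) the groups $G_R$, $G_{1,1}$ and $H$ have cohomology $Q$. Let $z',w'$ and
$z'',w''$ be the generators of the two factors in
$H^*(\Sigma_3\times\Sigma_3)=Q\otimes Q$, and put $c=z'+z''$, $d=w'+w''$,
$\gamma=z'-z''$ and $\delta=w'-w''$. Exchanging the factors fixes $c,d$ and
negates $\gamma,\delta$, so
\[
H^*(\Sigma_3\wr\Z/2)=\FF_3[c,\gamma^2]\otimes\Lambda(d,\gamma\delta).
\]
The subgroup $\Sigma_3$ of $H$ is the diagonal in $G_2$ and a factor in $G_K$. In
both cases $\FF_3[c]\otimes\Lambda(d)$ restricts isomorphically onto $H^*(H)$.
The other two generators can be chosen to restrict to zero: take $y_8=\gamma^2$
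and $v_7=\gamma\delta$ for $G_2$, and $x_8=\gamma^2-c^2$ and
$u_7=\gamma\delta-cd$ for $G_K$. By (A),
\[
H^*(G_2*_HG_K)\cong Q\otimes\Big(\big(\FF_3[x_8]\otimes\Lambda(u_7)\big)
\times_{\FF_3}\big(\FF_3[y_8]\otimes\Lambda(v_7)\big)\Big),
\]
which is the stated algebra. The products of $(x_8+y_8)^j$, $j\ge0$, with
$1,u_7,v_7,y_8$ are $(x_8+y_8)^j$, $x_8^ju_7$, $y_8^jv_7$ and $y_8^{j+1}$. They
form an $\FF_3$-basis of the fibre product, which proves the last assertion. \qed

\end{document}
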